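# Isospectral deformations first heard on forms of a prescribed degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge0$ and every $n\ge 3k+5$ we construct a continuous family of metrics on a closed $n$-manifold whose Hodge spectrum on $p$-forms is constant exactly when $p\le k$ or $p\ge n-k$. The marked length spectrum is also constant. We then disprove Gornet's conjecture that a deformation of nilmanifolds which is isospectral on functions and on 1-forms must arise from almost inner automorphisms. One counterexample is not isospectral on 2-forms. Another is isospectral in every degree.

## 1. Introduction

For a closed Riemannian manifold $(M,g)$, let $\operatorname{spec}_p(g)$ be the spectrum, with multiplicities, of the Hodge Laplacian on $p$-forms. Two metrics on $M$ have the *same marked length spectrum* if, in each free homotopy class, their closed geodesics have the same set of lengths.

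### Known results

Let $\Gamma$ be a lattice in a simply connected nilpotent Lie group $G$. An automorphism $\Psi$ of $G$ is *$\Gamma$-almost inner* if $\Psi(\gamma)$ is conjugate to $\gamma$ in $G$ for all $\gamma\in\Gamma$. We call a family of left-invariant metrics $g_t$ of *Gordon–Wilson type* if each $(\Gamma\backslash G,g_t)$ is isometric to $(\Gamma\backslash G,\Psi_t^*g_0)$ for some $\Gamma$-almost inner $\Psi_t$. Such families are isospectral in all degrees [GW, G1]. Ouyang and Pesce [OP] showed that every isospectral deformation of two-step nilmanifolds is of this type.

Gordon [G2] found pairs of manifolds that are isospectral on functions but not on 1-forms. Gornet [Gt] found the first *continuous* families with this property. They are 7-dimensional three-step nilmanifolds, and they have constant marked length spectrum. Schueth later found deformations that are isospectral on functions but not on 1-forms on simply connected manifolds [S1] and on compact Lie groups [S2]. In her examples the local geometry changes.

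Higher degrees have been separated by *finite* families. For every $k$, Ikeda [I] found lens spaces that are isospectral on $p$-forms for $p\le k$ but not for $p=k+1$. See [L] for later work on lens spaces and [MR] for flat manifolds. To my knowledge, no continuous family was known that is isospectral on functions and on 1-forms but not in all degrees. For nilmanifolds, such a family would contradict the following.

**Conjecture** (Gornet [Gt, §1]). *Continuous families of nilmanifolds that are isospectral on functions and on 1-forms must arise from the Gordon–Wilson method.*

### New results

**Theorem A.** *Let $k\ge0$ and $n\ge3k+5$. There are a closed connected orientable $n$-manifold and a real-analytic family of metrics $g_t$, $t\in\mathbb R$, on it with the following properties.*

1. *$\operatorname{spec}_p(g_t)$ is independent of $t$ for $p\le k$ and for $p\ge n-k$.*
2. *There is an open interval such that $\operatorname{spec}_p(g_s)\ne\operatorname{spec}_p(g_t)$ for all distinct $s,t$ in the interval and all $p$ with $k<p<n-k$.*
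3. *All the $g_t$ have the same marked length spectrum.*

The case $k=0$ gives both main theorems of [Gt], in dimension 5 instead of 7. The cases $k\ge1$ are the continuous analogue of Ikeda's theorem.

**Theorem B.** *There is a real-analytic family of left-invariant metrics on a 24-dimensional four-step nilmanifold that is isospectral on functions and on 1-forms, and whose 2-form spectra are pairwise distinct on an open interval of parameters. In particular, Gornet's conjecture is false.*

The conjecture cannot be repaired by assuming isospectrality in more degrees.

**Theorem C.** *There is a real-analytic family of left-invariant metrics on a 13-dimensional four-step nilmanifold that is isospectral on $p$-forms for all $p$, but is not of Gordon–Wilson type on any interval of parameters.*

The proofs use several known ideas. Comparing Fourier modes by isometries that depend on the mode comes from Gordon's torus method [G3]. Using characters to detect a change in the form spectrum comes from [G2, Gt]. Section 3.4 uses Witten's localization [Wt], and Section 6 uses Kaplan's Clifford-module algebras [Kp]. The isospectrality in Theorem C is in the spirit of the generalized Sunada method [DG], applied to a non-solvable isometry group.

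Forms have complex coefficients. We write $e(\alpha)$ for exterior multiplication by a real form $\alpha$, and $\iota(\alpha)$ for its adjoint.

## 2. A perturbation lemma

Each family $g_t$ below has a global orthonormal coframe depending analytically on $t\in\mathbb R$, and its volume form is independent of $t$.

**Lemma 1.** *For such a family, suppose that $E:\mathbb R\to\mathbb R$ is continuous and nonconstant, and that $E(t)\in\operatorname{spec}_p(g_t)$ for all $t$. Then every open interval contains an open subinterval on which the spectra $\operatorname{spec}_p(g_t)$ are pairwise distinct.*

*Proof.* In the coframe, the Laplacians form an analytic family of self-adjoint operators on a fixed $L^2$ space, with common domain $H^2$ and compact resolvent. By the Kato–Rellich theorem [Kt, Theorem VII.3.9], their eigenvalues can be listed by countably many real-analytic functions of $t$.

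Since $E$ takes uncountably many values, one of these functions, $\Lambda$, is nonconstant. It is strictly monotone on a subinterval of any given interval. Let $\lambda_j(t)$ be the $j$-th eigenvalue in increasing order, which is continuous in $t$. The closed sets $\{\Lambda=\lambda_j\}$ cover the subinterval, so one of them has interior by Baire's theorem. On an interval in that interior, $\lambda_j$ is strictly monotone. ∎

## 3. Proof of Theorem A

Put $r=k+1$. We first treat the case $n=3r+2=3k+5$.

### 3.1. The construction

Choose linear coordinates $(u,v)$ on $\mathbb R^2$ in which $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ becomes $A(u,v)=(e^{-a}u,e^av)$ with $a>0$. Let $L$ be the integer lattice written in these coordinates, so that $AL=L$. Let $A$ act diagonally on $(\mathbb R^2)^r$.

On $\mathbb R^n$ use the coordinates
$$x\in\mathbb R,\qquad y\in\mathbb R^r,\qquad z\in\mathbb R,\qquad w=(u_j,v_j)_{j=1}^r\in(\mathbb R^2)^r,$$
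and put $\sigma(y)=y_1+\dots+y_r$. Let $\Gamma$ be the group of maps
$$(x,y,z,w)\mapsto(x+N,\ y+m,\ z+\sigma(m)x+l,\ A^Nw+b),\tag{1}$$
where $N,l\in\mathbb Z$, $m\in\mathbb Z^r$ and $b\in L^r$.

Forgetting $w$ gives a group $\bar\Gamma$ acting on $\mathbb R^{r+2}$, with the unit cube as a fundamental domain. The quotient $B$ is a circle bundle over $T^{r+1}$. The quotient $M=\Gamma\backslash\mathbb R^n$ is a $T^{2r}$-bundle over $B$.

Let $\varphi(s)=\beta\cos2\pi s$, where $\beta\ge1$ will be chosen in §3.4. Define
$$\theta_t=dz+(t-\sigma(y))\,dx,\qquad f_j=ax+\varphi(y_j),$$
$$\bar g_t=dx^2+\sum_j dy_j^2+\theta_t^2,\qquad g_t=\bar g_t+\sum_j\big(e^{2f_j}du_j^2+e^{-2f_j}dv_j^2\big).$$
The coframe $dx,\ dy_j,\ \theta_t,\ e^{f_j}du_j,\ e^{-f_j}dv_j$ is $\Gamma$-invariant. Hence $g_t$ descends to $M$, $\bar g_t$ descends to $B$, and $M$ is orientable.

There are two ways to remove the parameter $t$.

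* The map $F_t(x,y,z,w)=(x,y,z-tx,w)$ satisfies $F_t^*g_t=g_0$. It commutes with all translations in $w$, and with the subgroup $\Gamma_0\subset\Gamma$ defined by $N=0$.
* For each $j$, the map $S_{j,t}(x,y,z)=(x,y+te_j,z)$ satisfies $S_{j,t}^*\bar g_t=\bar g_0$ and commutes with $\bar\Gamma$. Here $e_j$ is the $j$-th standard basis vector.

### 3.2. Isospectrality

Let $\hat M=\Gamma_0\backslash\mathbb R^n$. This is an infinite cyclic cover of $M$, with deck generator $\Theta(x,y,z,w)=(x+1,y,z,Aw)$. The torus $(\mathbb R^2/L)^r$ acts isometrically on $\hat M$ by translation in $w$. Averaging over this torus commutes with $\Theta^*$ and with the Laplacian. So each eigenspace on $M$ splits into a part of mean zero and a part that is invariant under translation in $w$.

**Forms of mean zero.** Lift such a form $\omega$ to $\hat M$ and expand it as a Fourier series in $w$:
$$\omega=\sum_{\lambda\ne0}\omega_\lambda,\qquad \lambda\in(L^*)^r.$$
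The map $\Theta^*$ permutes the components by $\lambda\mapsto\lambda\circ A$. This action of $\mathbb Z$ on the nonzero frequencies is free, because $A$ is hyperbolic. If $\mathcal R$ is a set of orbit representatives, unfolding gives
$$\|\omega\|^2_{L^2(M)}=\sum_{\lambda\in\mathcal R}\|\omega_\lambda\|^2_{L^2(\hat M)}.$$
If $\Delta\omega=E\omega$, then each $\omega_\lambda$ satisfies the same equation.

Conversely, let $\eta$ be an $L^2$ solution of $\Delta\eta=E\eta$ on $\hat M$ with frequency $\lambda\neq0$. By orthogonality of the frequencies, $\sum_{N\in\mathbb Z}(\Theta^N)^*\eta$ converges in $L^2_{\rm loc}$. Its sum is a weak, hence smooth, eigenform on $M$.

Thus the mean-zero part of the $E$-eigenspace is isomorphic to the direct sum, over $\lambda\in\mathcal R$, of the spaces of $L^2$ solutions on $\hat M$ with frequency $\lambda$. The isometry $F_t:(\hat M,g_0)\to(\hat M,g_t)$ preserves frequencies. So this part of the spectrum is independent of $t$ in every degree.

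**Invariant forms.** For $I,J\subset\{1,\dots,r\}$ put $f_{I,J}=\sum_{j\in I}f_j-\sum_{j\in J}f_j$. Its differential is a well-defined 1-form on $B$. The invariant forms are the orthogonal direct sum of the spaces
$$\Omega_{I,J}=\{\psi\wedge e^{f_{I,J}}du_I\wedge dv_J:\ \psi\in\Omega^*(B)\}.$$
The operator $d$ preserves each of these spaces and the space of mean-zero forms. Hence so does $d^*$.

Up to a constant factor, the $L^2$ norm on $\Omega_{I,J}$ is the norm of $\psi$ on $(B,\bar g_t)$. The operator $d$ acts on $\psi$ as $d_{I,J}=d+e(df_{I,J})$. Therefore
$$\Delta|_{\Omega_{I,J}}\ \cong\ (d_{I,J}+d_{I,J}^*)^2\quad\text{on }(B,\bar g_t).\tag{2}$$

In degree $p<r$, only pairs with $|I|+|J|<r$ occur. For such a pair choose $j\notin I\cup J$. The isometry $S_{j,t}:(B,\bar g_0)\to(B,\bar g_t)$ preserves $df_{I,J}$, so the spectrum of (2) is independent of $t$.

This proves assertion 1 for $p\le k$. The Hodge star gives it for $p\ge n-k$.

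### 3.3. The marked length spectrum

The free homotopy class of $\gamma\in\Gamma$ contains a closed geodesic of length $\ell>0$ exactly when some unit-speed geodesic $c$ in $\mathbb R^n$ satisfies $\gamma c(s)=c(s+\ell)$ for all $s$. Write $\gamma$ as in (1).

If $N=0$, then $F_t$ commutes with $\gamma$, so the set of such $\ell$ is independent of $t$.

Suppose $N\ne0$. Translations in $w$ are isometries, so the linear functional $P(\xi)=g_t(\dot c,\partial_\xi)$, $\xi\in\mathbb R^{2r}$, is constant along $c$. The relation $\gamma c(s)=c(s+\ell)$ gives $P\circ A^N=P$, and hence $P=0$. Thus $c=(\bar c,w_0)$, where $\bar c$ is a $\bar g_t$-geodesic translated by the image $\bar\gamma\in\bar\Gamma$, and $w_0=(1-A^N)^{-1}b$.

Conversely, every such pair $(\bar c,w_0)$ is the horizontal lift of a geodesic under a Riemannian submersion. It is therefore a geodesic, and it is translated by $\gamma$. Since $S_{1,t}$ commutes with $\bar\gamma$, the set of lengths is again independent of $t$. This proves assertion 3.

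### 3.4. The other spectra change

Take $I=\{1,\dots,r\}$ and $J=\emptyset$ in (2). For each $q\in\{0,\dots,r+2\}$ we find a continuous nonconstant eigenvalue of (2) on $q$-forms $\psi$. These eigenvalues occur on $M$ in the degrees $p=r+q$, which are all the degrees with $k<p<n-k$.

Let $C=\mathbb R^r/\{m\in\mathbb Z^r:\sigma(m)=0\}$. The function $\sigma$ is well defined and proper on $C$. Let $h$ be a form whose coefficients in the coframe $dx,dy_j,\theta_t$ are functions on $C$. We regard $h$ as a function with values in a fixed exterior algebra, with orthonormal generators $dx,dy_j,\theta$. For a positive integer $\mu$ put
$$\psi_h=\sum_{N\in\mathbb Z}e^{2\pi i\mu(z+Nx)}\,h(y+Ne_1).\tag{3}$$
The terms are $\bar\Gamma$-translates of $e^{2\pi i\mu z}h$, and the sum is $\bar\Gamma$-invariant. Integrating first in $x$ gives $\|\psi_h\|_{L^2(B)}=\|h\|_{L^2(C)}$.

We have $dz=\theta_t+(\sigma-t)dx$, $\ d\theta_t=dx\wedge d\sigma$, and $df_{I,J}=ra\,dx+\sum_j\varphi'(y_j)dy_j$. It follows that $d_{I,J}+d_{I,J}^*$ acts on $h$ as
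$$D_t=D'+\mu P_t+R+R^*,$$
where
$$\begin{aligned}
D'&=\sum_j\big[e(dy_j)(\partial_j+\varphi'(y_j))+\iota(dy_j)(-\partial_j+\varphi'(y_j))\big],\\
P_t&=2\pi i\,\big(e(\eta_t)-\iota(\eta_t)\big),\qquad \eta_t=\theta+(\sigma-t)\,dx,\\
R&=ra\,e(dx)+e(dx\wedge d\sigma)\,\iota(\theta).
\end{aligned}$$
The number $\kappa=\|R+R^*\|$ depends only on $r$. The anticommutation relations give
$$P_t^2=4\pi^2\big(1+(\sigma-t)^2\big),\qquad D'^2=\sum_j\big(-\partial_j^2+\varphi'(y_j)^2\pm\varphi''(y_j)\big),\tag{4}$$
where the sign is $+$ on monomials containing $dy_j$ and $-$ on the others. They also give
$$D'P_t+P_tD'=2\pi i\,\big(e(d\sigma)-\iota(d\sigma)\big)\big(e(dx)-\iota(dx)\big),\tag{5}$$
which is a constant matrix of norm $2\pi\sqrt r$.

Define
$$E_q(t)=\inf\{\|D_th\|^2:\ h\text{ smooth, compactly supported, of degree }q,\ \|h\|=1\}.$$
Since $\|D_t-D_s\|=2\pi\mu|t-s|$, the function $E_q$ is continuous.

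The number $E_q(t)$ is an eigenvalue of (2). Indeed, for a minimizing sequence the forms (3) are bounded in $H^1(B)$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a minimizer $\psi_h$, with $h\in L^2(C)$ of norm one. Compactly supported variations give $D_t^2h=E_q(t)h$ weakly. So every term of (3) solves the eigenvalue equation weakly, and hence so does $\psi_h$.

It remains to choose $\mu$ and $\beta$ so that every $E_q$ is nonconstant.

**A lower bound at $t=1/4$.** Since $D'^2\ge0$ and $\beta\ge1$, formula (4) gives
$$D'^2\ \ge\ \beta^{-1}D'^2\ \ge\ 4\pi^2\beta\sum_j\sin^2(2\pi y_j)-4\pi^2r.$$
The sum of squared sines can vanish only where $\sigma\in\frac12\mathbb Z$. It is therefore at least some $c_0>0$ on the compact set $\{|\sigma-\frac14|\le\frac18\}\subset C$. Off this set, $(\sigma-\frac14)^2\ge\frac1{64}$.

So if $\beta\ge\mu^2/(64c_0)$, then (4) and (5) give
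$$(D'+\mu P_{1/4})^2\ \ge\ Q(\mu):=\tfrac{65}{64}\,4\pi^2\mu^2-2\pi\sqrt r\,\mu-4\pi^2r.$$
Fix $\mu$ so large that $Q(\mu)>(2\pi\mu+2\kappa+1)^2$. By the triangle inequality, for all large $\beta$ and all $q$,
$$\sqrt{E_q(1/4)}>2\pi\mu+\kappa+1.\tag{6}$$

**An upper bound at another parameter.** Choose a monomial $\Xi$ of degree $q$ in $dx,dy_j,\theta$. Put $y_j^*=0$ if $dy_j$ occurs in $\Xi$, and $y_j^*=\frac12$ otherwise. Put $t_q=\sigma(y^*)$. The form
$$h_0=\exp\Big(\beta\sum_j\cos2\pi(y_j-y_j^*)\Big)\,\Xi$$
satisfies $D'h_0=0$, because its $j$-th factor is $e^{\varphi(y_j)}$ when $dy_j$ occurs in $\Xi$ and $e^{-\varphi(y_j)}$ otherwise.

Let $h=\chi h_0$, where $\chi$ is a fixed cutoff function that equals 1 near $y^*$ and is supported in $\{\max_j|y_j-y_j^*|<\frac14\}$. As $\beta\to\infty$, the form $h_0$ concentrates at $y^*$ within this cube. Hence $\|D'h\|/\|h\|\to0$ and $\|P_{t_q}h\|/\|h\|\to2\pi$. For large $\beta$ we obtain
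$$\sqrt{E_q(t_q)}<2\pi\mu+\kappa+1.\tag{7}$$

Fix $\beta$ so that (6) and (7) hold for all $q$. Then every $E_q$ is nonconstant. Applying Lemma 1 successively in each degree proves assertion 2.

### 3.5. Higher dimensions

For $n=3r+2+d$, take the Riemannian product with a fixed flat torus $T^d$. Its $p$-spectrum is determined by the spectra of the factors in degrees at most $p$. Together with the Hodge star, this gives assertion 1.

Wedging with parallel forms on $T^d$ gives a continuous nonconstant eigenvalue in every degree from $r$ to $n-r$. So assertion 2 follows from Lemma 1.

A closed geodesic in the product is a pair of closed geodesics, possibly constant, and squared lengths add. This gives assertion 3 and completes the proof of Theorem A. ∎

## 4. A four-step nilpotent Lie algebra

### 4.1. Standard facts

Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\mathfrak g$. We use the following facts from [CG].

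* $G$ has a lattice if $\mathfrak g$ has a basis with rational structure constants.
* For any lattice $\Gamma$, the space $L^2(\Gamma\backslash G)$ is a Hilbert direct sum of irreducible unitary representations.
* Irreducible unitary representations $\pi_\lambda$ correspond to coadjoint orbits of functionals $\lambda\in\mathfrak g^*$. For an automorphism $\alpha$ we have $\pi_\lambda\circ\alpha\cong\pi_{\lambda\circ\alpha}$.
* The characters $\chi_\tau(\exp X)=e^{i\tau(X)}$ occurring in $L^2(\Gamma\backslash G)$ are indexed by a full lattice of functionals $\tau\in(\mathfrak g/[\mathfrak g,\mathfrak g])^*$.

Let $\pi$ be a representation with space of smooth vectors $\mathcal H$. On $\mathcal H\otimes\Lambda\mathfrak g^*$ put
$$d_\pi=\sum_\nu\pi(E_\nu)\otimes e(E^\nu)+1\otimes d_{\mathfrak g}.$$
Here $E_\nu$ and $E^\nu$ are dual bases, and $d_{\mathfrak g}$ is the differential on left-invariant forms. For a left-invariant metric $g$, let $\Delta_p(\pi,g)$ be $d_\pi d_\pi^*+d_\pi^*d_\pi$ in degree $p$.

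The $p$-spectrum of $(\Gamma\backslash G,g)$ is the union of the spectra of $\Delta_p(\pi,g)$ over the summands $\pi$ of $L^2(\Gamma\backslash G)$. For an automorphism $\alpha$, the map $1\otimes\alpha^*$ gives a unitary equivalence
$$\Delta_p(\pi,g)\cong\Delta_p(\pi\circ\alpha,\alpha^*g).\tag{8}$$
Twisting by $\chi_\tau$ replaces $d_\pi$ by $d_\pi+ie(\tau)$. Hence
$$\Delta_p(\pi\otimes\chi_\tau,g)=\Delta_p(\pi,g)+|\tau|^2+i(\mathcal L_\tau^*-\mathcal L_\tau),\tag{9}$$
where $\mathcal L_\tau=d_\pi\iota(\tau)+\iota(\tau)d_\pi$ is the Lie derivative along the vector dual to $\tau$.

### 4.2. The algebra

Write $\mathfrak{su}(3)=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ consists of the block diagonal matrices with blocks of sizes 2 and 1, and
$$\mathfrak p=\left\{\begin{pmatrix}0&x\\-x^*&0\end{pmatrix}:x\in\mathbb C^2\right\}\cong\mathbb C^2.$$
The invariant form $(X,Y)=-\frac12\operatorname{tr}XY$ restricts to the standard real inner product $\langle\cdot,\cdot\rangle$ on $\mathbb C^2$. An element $m\in U(2)$ acts on $\mathfrak{su}(3)$ by conjugation with $\operatorname{diag}(m,1)$. On $\mathfrak p$ this is the standard action.

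The adjoint action on $\mathfrak p$ identifies $\mathfrak k$ with $\mathfrak u(2)$, which has the basis
$$I_0=\begin{pmatrix}i&0\\0&i\end{pmatrix},\quad I_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad I_2=\begin{pmatrix}0&i\\i&0\end{pmatrix},\quad I_3=I_1I_2=\begin{pmatrix}i&0\\0&-i\end{pmatrix}.$$
Let $Z_0,\dots,Z_3$ be the dual basis of $\mathfrak k$ with respect to $(\cdot,\cdot)$. Invariance of the form gives
$$[x,y]=\sum_{a=0}^3\langle I_ax,y\rangle Z_a\qquad(x,y\in\mathfrak p).$$
The group $U(2)$ fixes $I_0$ and $Z_0$. It acts on $I_1,I_2,I_3$ and on $Z_1,Z_2,Z_3$ by the same rotation matrices.

For $\zeta\in\mathbb C$ define $J_\zeta(x_1,x_2)=\zeta\,(-\bar x_2,\bar x_1)$. This map is skew-symmetric and conjugate-linear, and it commutes with $SU(2)$. Consequently
$$mJ_\zeta m^{-1}=J_{\zeta\det m},\qquad [J_\zeta x,y]+[x,J_\zeta y]=2\langle iJ_\zeta x,y\rangle Z_0.\tag{10}$$

Put $\mathfrak s_j=\mathfrak p$ for odd $j$ and $\mathfrak s_j=\mathfrak k$ for even $j$. With a formal variable $T$ satisfying $T^5=0$, define
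$$\mathfrak l=\mathfrak pT\oplus\mathfrak kT^2\oplus\mathfrak pT^3\oplus\mathfrak kT^4,\qquad[XT^j,YT^l]=[X,Y]T^{j+l}.$$
This Lie algebra has dimension 16. Its structure constants are rational with respect to the $Z_a$ and the standard real basis of $\mathbb C^2$. Since $[\mathfrak p,\mathfrak p]=\mathfrak k$ and $[\mathfrak k,\mathfrak p]=\mathfrak p$, its lower central series is the filtration by powers of $T$.

Let $\langle\cdot,\cdot\rangle$ also denote the inner product on $\mathfrak l$ for which the four layers are orthogonal, the copies of $\mathfrak p$ carry the standard inner product, and the $Z_a$ are orthonormal in each copy of $\mathfrak k$. The group $U(2)$ acts on $\mathfrak l$ by orthogonal automorphisms.

**Lemma 2.** *Every coadjoint orbit in $\mathfrak l^*$ contains a functional $\lambda$ with the following property: for each $\zeta$ with $|\zeta|=1$, some $m\in U(2)$ with $\det m=\zeta$ fixes $\lambda$.*

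*Proof.* Write $\lambda(YT^j)=(\lambda_j,Y)$ with $\lambda_j\in\mathfrak s_j$, and put $\lambda_j=0$ for $j>4$. For $X\in\mathfrak s_d$, the element $\exp(XT^d)$ acts by
$$\lambda_j\mapsto\lambda_j+[X,\lambda_{j+d}]+\tfrac12[X,[X,\lambda_{j+2d}]]+\cdots.\tag{11}$$
We first make $\lambda_1,\dots,\lambda_4$ commute. The argument is the classical formal diagonalization of a matrix power series.

Suppose that $\lambda_{j+1},\dots,\lambda_4$ commute pairwise. For $l>j$ let $\mathfrak c_l$ be the centralizer of $\lambda_l,\dots,\lambda_4$ in $\mathfrak{su}(3)$, with $\mathfrak c_5=\mathfrak{su}(3)$. Each $\mathfrak c_l$ is the sum of its intersections with $\mathfrak k$ and $\mathfrak p$.

Assume that $\lambda_j\in\mathfrak c_{l+1}$, where $j<l\le4$. The operator $\operatorname{ad}\lambda_l$ preserves $\mathfrak c_{l+1}$ and is skew-symmetric, so
$$\mathfrak c_{l+1}=\mathfrak c_l\oplus[\lambda_l,\mathfrak c_{l+1}].$$
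Hence there is $X\in\mathfrak c_{l+1}\cap\mathfrak s_{l-j}$ with $\lambda_j+[X,\lambda_l]\in\mathfrak c_l$. Apply (11) with $d=l-j$. Since $X$ commutes with all components of index greater than $l$, this fixes $\lambda_{j+1},\dots,\lambda_4$ and replaces $\lambda_j$ by $\lambda_j+[X,\lambda_l]$.

Doing this for $l=4,\dots,j+1$ makes $\lambda_j$ commute with all the higher components. Descending induction on $j$ makes all four components commute.

Commuting elements $x,y\in\mathfrak p$ satisfy $xy^*=yx^*$, so they lie in one complex line. If $\lambda_1$ or $\lambda_3$ is nonzero, let $\ell$ be the complex line containing both. It is annihilated by $\lambda_2,\lambda_4\in\mathfrak u(2)$. If $\lambda_1=\lambda_3=0$, let $\ell$ be a common eigenline of $\lambda_2$ and $\lambda_4$. In either case, the map $m$ equal to $1$ on $\ell$ and to $\zeta$ on $\ell^\perp$ fixes every $\lambda_j$. ∎

## 5. Proof of Theorem C

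Let $\mathfrak q=\mathfrak l/\operatorname{span}(Z_1T^4,Z_2T^4,Z_3T^4)$. This rational Lie algebra is four-step nilpotent of dimension 13. It inherits the inner product and the action of $U(2)$. Let $Q$ be its simply connected group and $\Gamma$ any lattice in $Q$.

Define a linear map $U_\zeta$ of $\mathfrak q$ by $U_\zeta(xT)=xT+(J_\zeta x)T^3$ on the first layer, and by the identity on the other layers. For $\zeta=e^{it}$ put
$$g_\zeta(X,Y)=\langle U_\zeta X,U_\zeta Y\rangle.$$

**Isospectrality.** By (10), $m^*g_\zeta=g_1$ whenever $\det m=\zeta$. An irreducible representation $\pi$ of $Q$ is also an irreducible representation of $\exp\mathfrak l$. By Lemma 2 we can therefore choose such an $m$ with $\pi\circ m\cong\pi$. Then (8) gives $\Delta_p(\pi,g_\zeta)\cong\Delta_p(\pi,g_1)$ for all $p$.

**Claim.** *If an automorphism $\alpha$ acts trivially on $\mathfrak q/[\mathfrak q,\mathfrak q]$ and $\alpha^*g_\zeta=g_{\zeta'}$, then $\zeta=\zeta'$.*

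The maps $\alpha$, $U_\zeta$ and $U_{\zeta'}$ preserve the lower central series and act trivially on its successive quotients. So $U_\zeta\alpha U_{\zeta'}^{-1}$ is unipotent. It is also orthogonal, and hence it is the identity. Thus $\alpha=U_{\zeta'-\zeta}$. By (10),
$$0=[\alpha(xT),\alpha(yT)]-\alpha[xT,yT]=2\langle iJ_{\zeta'-\zeta}x,y\rangle Z_0T^4$$
for all $x,y\in\mathfrak p$. This proves the claim.

**The family is not of Gordon–Wilson type.** Fix $\zeta$. Suppose that $(\Gamma\backslash Q,g_{\zeta'})$ is isometric to $(\Gamma\backslash Q,\Psi^*g_\zeta)$, where $\Psi$ is $\Gamma$-almost inner.

An isometry between simply connected nilpotent Lie groups with left-invariant metrics is a group isomorphism followed by a left translation [Wi]. Lifting our isometry therefore gives an automorphism $\alpha$ such that $(\Psi\alpha)^*g_\zeta=g_{\zeta'}$ and $\alpha(\Gamma)$ is conjugate to $\Gamma$.

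The automorphism $\Psi$ acts trivially on $Q/[Q,Q]\cong\mathbb C^2$. So the map induced there by $\Psi\alpha$ preserves the image of $\Gamma$, which is a lattice. It also preserves the quotient inner product, which is the standard one for every metric in the family. There are only finitely many such maps. By the claim, each of them occurs for at most one $\zeta'$.

Hence only finitely many $\zeta'$ are related to a given $\zeta$ in this way. This proves Theorem C. ∎

## 6. Proof of Theorem B

### 6.1. The construction

Identify $\mathfrak k$ with the quaternions $\mathbb H$ by sending $Z_0,\dots,Z_3$ to $1,\mathbf i,\mathbf j,\mathbf k$. Identify $SU(2)$ with the unit quaternions by sending $I_1,I_2,I_3$ to $\mathbf i,\mathbf j,\mathbf k$. Then $s\in SU(2)$ acts on $\mathfrak k$ by $q\mapsto sqs^{-1}$.

On $W=\mathbb H^2$ put
$$\gamma(q)(w_1,w_2)=(-\bar qw_2,\ qw_1),\qquad\gamma_a=\gamma(Z_a).$$
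The maps $\gamma_0,\dots,\gamma_3$ are skew-symmetric, anticommute, and have square $-1$. Let $SU(2)$ act on $W$ by left multiplication. Then $\gamma(sqs^{-1})=s\gamma(q)s^{-1}$.

Extend the bracket of $\mathfrak l$ to $\mathfrak n=\mathfrak l\oplus W$ by
$$[\mathfrak l,W]=0,\qquad[w,w']=\sum_a\langle\gamma_aw,w'\rangle Z_aT^4.$$
Since $\mathfrak kT^4$ is central, this is a Lie algebra. It is rational, four-step nilpotent, and of dimension 24. Let $\Gamma$ be any lattice in its simply connected group. Extend $\langle\cdot,\cdot\rangle$ by the standard inner product on $W$, with $W\perp\mathfrak l$.

A pair $h=(\xi,s)\in U(1)\times SU(2)$ acts on $\mathfrak l$ through $m=\xi s\in U(2)$, and on $W$ through $s$. This is an orthogonal automorphism of $\mathfrak n$.

For $\varepsilon>0$ and $\zeta=e^{it}$, define a linear map in terms of the five components of $\mathfrak n$ by
$$U_{\varepsilon,\zeta}(x_1,x_2,x_3,x_4,w)=\big(x_1,\ \varepsilon x_2,\ \varepsilon^2x_3+\varepsilon^{-1}J_\zeta x_1,\ \varepsilon^3x_4+x_2,\ \varepsilon^{3/2}w\big).$$
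Put $g_{\varepsilon,\zeta}(X,Y)=\langle U_{\varepsilon,\zeta}X,U_{\varepsilon,\zeta}Y\rangle$. By (10),
$$h^*g_{\varepsilon,\zeta}=g_{\varepsilon,1}\quad\text{whenever }\det m=\zeta.\tag{12}$$
We show that, for all but finitely many $\varepsilon>0$, the family $t\mapsto g_{\varepsilon,e^{it}}$ has the properties stated in Theorem B.

### 6.2. Functions and 1-forms

Write $g=g_{\varepsilon,1}$, and let $\pi=\pi_\lambda$ be irreducible. By (8) and (12), it suffices to find, for each $\zeta$, an $h$ with $\det m=\zeta$ such that
$$\Delta_p(\pi\circ h,g)\cong\Delta_p(\pi,g)\qquad\text{for }p=0,1.$$

**Case 1: $\lambda$ does not vanish on $\mathfrak kT^4$.** The form $\lambda([\cdot,\cdot])$ on $W$ equals $\langle\gamma(q)\cdot,\cdot\rangle$ for some $q\ne0$, so it is nondegenerate. The coadjoint action of $\exp W$ can therefore make $\lambda|_W=0$. The action of $\exp\mathfrak l$ preserves this condition. Lemma 2 now gives an $h$ with $\det m=\zeta$ that fixes a point of the orbit. Thus $\pi\circ h\cong\pi$.

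**Case 2: $\lambda$ vanishes on $\mathfrak kT^4$.** Modulo $\mathfrak kT^4$, the space $W$ is an abelian direct factor. Hence $\pi=\rho\otimes\chi_\tau$, where $\tau\in W^*$, and $\rho$ is irreducible and trivial on $\exp W$.

By Lemma 2, choose $h$ with $\det m=\zeta$ and $\rho\circ h\cong\rho$. Then $\pi\circ h\cong\rho\otimes\chi_{\tau'}$, with $\tau'\in W^*$ and $|\tau'|=|\tau|$. We compare the two operators using (9). Let $w,w'\in W$ be the vectors $g$-dual to $\tau,\tau'$.

In degree 0 we have $\mathcal L_\tau=\rho(w)=0$, and likewise $\mathcal L_{\tau'}=0$. So the two operators are equal.

In degree 1, $\mathcal L_\tau$ acts only on the factor $\mathfrak n^*=\mathfrak l^*\oplus W^*$. It kills $W^*$, and for $\alpha\in\mathfrak l^*$,
$$\mathcal L_\tau\alpha=-\sum_a\alpha(Z_aT^4)\,\langle\gamma_aw,\cdot\rangle\in W^*.$$
Since $\langle\gamma_aw,\gamma_bw\rangle=\delta_{ab}|w|^2$ and $|w|=|w'|$, there is an orthogonal map $O$ of $W$ with $O\gamma_aw=\gamma_aw'$ for all $a$. Extend it by the identity on $\mathfrak l$. The extension is $g$-orthogonal, and on 1-forms it conjugates $\mathcal L_\tau$ to $\mathcal L_{\tau'}$.

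It remains to check that $O$ commutes with $\Delta_1(\rho,g)$. The differential $d_\rho$ maps
$$\mathcal H\to\mathcal H\otimes\mathfrak l^*,\qquad \mathcal H\otimes\mathfrak l^*\to\mathcal H\otimes(\Lambda^2\mathfrak l^*\oplus\Lambda^2W^*),\qquad \mathcal H\otimes W^*\to\mathcal H\otimes(\mathfrak l^*\wedge W^*).$$
The last two targets are orthogonal, and the last map is $v\otimes\alpha\mapsto d_\rho v\wedge\alpha$. So $\Delta_1(\rho,g)$ preserves $\mathcal H\otimes\mathfrak l^*$, and it equals $\Delta_0(\rho,g)\otimes1$ on $\mathcal H\otimes W^*$. It therefore commutes with $O$.

Thus, for every $\varepsilon>0$, the family is isospectral on functions and on 1-forms.

### 6.3. Two-forms: reduction to a two-step algebra

Transport the bracket by $U=U_{\varepsilon,\zeta}$, so that the metric becomes $\langle\cdot,\cdot\rangle$. Direct substitution, using (10), gives
$$U[U^{-1}X,U^{-1}Y]=\varepsilon[X_{\mathfrak l},Y_{\mathfrak l}]+\sum_a\langle j_aX,Y\rangle Z_aT^4.\tag{13}$$
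Here $X_{\mathfrak l}$ is the $\mathfrak l$-component of $X$. The skew-symmetric maps $j_a$ vanish on layers 2, 3 and 4. On $\mathfrak pT\oplus W$ they are
$$j_0=R_\zeta\oplus\gamma_0,\qquad j_a=I_a\oplus\gamma_a\quad(a=1,2,3),\qquad\text{where }R_\zeta=i-2iJ_\zeta.$$
Note that $R_\zeta$ commutes with $I_1,I_2,I_3$.

Identify vectors with covectors by $\langle\cdot,\cdot\rangle$. For $\tau\in\mathfrak pT\oplus W$, let $\mathsf A_\zeta(\varepsilon,\tau)$ be the Laplacian on 2-forms for the bracket (13) and the character $\chi_\tau$. It is a finite Hermitian matrix. The function
$$\Phi_\zeta(\varepsilon,\tau)=\operatorname{tr}\big[(\mathsf A_\zeta(\varepsilon,\tau)-|\tau|^2)^5\big]$$
is a polynomial in $(\varepsilon,\tau)$. It is also defined at $\varepsilon=0$, where (13) is a two-step nilpotent bracket.

**Lemma 3.** *The polynomials $\Phi_1(0,\cdot)$ and $\Phi_{-1}(0,\cdot)$ are different.*

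Assume the lemma for the moment. Then, for all but finitely many $\varepsilon>0$, the polynomial $\Phi_1(\varepsilon,\cdot)-\Phi_{-1}(\varepsilon,\cdot)$ is nonzero. Fix such an $\varepsilon$.

The map induced by $U$ on the abelianization does not depend on $\zeta$. So, after transport, the characters trivial on $\Gamma$ are indexed by a full lattice in $\mathfrak pT\oplus W$ that does not depend on $\zeta$. A nonzero polynomial cannot vanish on a full lattice. Hence, for some $\tau$ in this lattice, $\mathsf A_1(\varepsilon,\tau)$ and $\mathsf A_{-1}(\varepsilon,\tau)$ have different spectra.

One of the ordered eigenvalues of $\mathsf A_{e^{it}}(\varepsilon,\tau)$ is then a continuous nonconstant function of $t$, and it lies in $\operatorname{spec}_2(g_{\varepsilon,e^{it}})$. Lemma 1 completes the proof of Theorem B.

### 6.4. Proof of Lemma 3

Set $\varepsilon=0$. Let $Z=\mathfrak kT^4$ and $V=Z^\perp$. Put $\omega_a=\langle j_a\cdot,\cdot\rangle\in\Lambda^2V$, and let $\theta^a$ be the covector dual to $-Z_aT^4$. Then $dV=0$ and $d\theta^a=\omega_a$. Define
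$$u_a=j_a\tau,\qquad G_{ab}=\langle u_a,u_b\rangle,\qquad C_{ab}=\langle\omega_a,\omega_b\rangle=\tfrac12\operatorname{tr}(j_a^*j_b),\qquad Pv=\sum_a\langle u_a,v\rangle u_a.$$
All indices run from 0 to 3.

By (9), $\mathsf A_\zeta(0,\tau)-|\tau|^2=\Box-iK$. Here $\Box$ is the Laplacian on left-invariant 2-forms, and $K=\mathcal L_\tau-\mathcal L_\tau^*$ is the derivation of the exterior algebra determined by
$$K\theta^a=u_a,\qquad Kv=-\sum_a\langle u_a,v\rangle\theta^a\quad(v\in V).$$
The part of $\Phi_\zeta(0,\tau)$ that is homogeneous of degree four in $\tau$ is $5\operatorname{tr}(K^4\Box)$. It suffices to find one $\tau$ for which this trace differs at $\zeta=1$ and $\zeta=-1$.

**Step 1: a trace formula.** The operator $\Box$ preserves $\Lambda^2V$, $V\wedge Z$ and $\Lambda^2Z$, so only the diagonal blocks of $K^4$ contribute. We compute them from
$$K^4(\alpha\wedge\alpha')=\sum_{l=0}^4\binom4lK^l\alpha\wedge K^{4-l}\alpha',\qquad K^2|_V=-P,\qquad K^2|_Z=-G.$$
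Write $\equiv$ for equality up to a polynomial in $G$ and $C$ that is invariant under their simultaneous orthogonal conjugation.

On $\Lambda^2V$ we have $\Box=\sum_a\langle\omega_a,\cdot\rangle\omega_a$. The diagonal block of $K^4$ sends $v\wedge v'$ to
$$P^2v\wedge v'+6Pv\wedge Pv'+v\wedge P^2v'.$$
The contribution to the trace is
$$\sum_a\operatorname{tr}(P^2j_a^*j_a)+3\sum_{a,b,c}\langle j_au_b,u_c\rangle^2.$$

On $V\wedge Z$ we have
$$\langle\Box(v\wedge\theta^a),v'\wedge\theta^b\rangle=\langle v\wedge\omega_a,v'\wedge\omega_b\rangle=\langle v,v'\rangle C_{ab}-\langle j_av',j_bv\rangle.$$
The diagonal block of $K^4$ is the sum of $P^2\otimes1+6P\otimes G+1\otimes G^2$ and the map
$$v\wedge\theta^a\mapsto-4\sum_{b,c}\big(G_{ac}\langle u_b,v\rangle u_c+G_{bc}\langle u_c,v\rangle u_a\big)\wedge\theta^b.$$
Since $\operatorname{tr}P=\operatorname{tr}G$ and $\operatorname{tr}P^2=\operatorname{tr}G^2$, the contribution is
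$$\equiv-\sum_a\operatorname{tr}(P^2j_a^*j_a)-6\sum_{a,b,c}G_{ab}\langle j_au_c,j_bu_c\rangle+8\sum_{a,b,c}G_{ab}\langle j_au_b,j_cu_c\rangle.$$

On $\Lambda^2Z$, the operator $\Box$ is the derivation induced by $C$. The block of $K^4$ is as on $\Lambda^2V$, with $G$ in place of $P$. The contribution is $\equiv0$.

Adding the three contributions gives
$$\operatorname{tr}(K^4\Box)\equiv3\sum_{a,b,c}S_{abc}^2+\sum_{a,b}G_{ab}H_{ab},\tag{14}$$
where
$$S_{abc}=\langle j_aj_b\tau,j_c\tau\rangle,\qquad H_{ab}=\sum_c\big(8\langle j_au_b,j_cu_c\rangle-6\langle j_au_c,j_bu_c\rangle\big).$$

**Step 2: dependence on $\zeta$.** Write $\tau=xT+w$. The $j_a$ preserve $\mathfrak pT$ and $W$. So each of the tensors $G,C,H,S$ is the sum of a $\mathfrak p$-part and a $W$-part.

The $W$-parts do not depend on $\zeta$. By the Clifford relations, the $W$-parts of $G$, $C$ and $H$ are multiples of the identity.

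Choose $m\in U(2)$ with $mx=x$ and $\det m=\zeta$. Conjugation by $m$ sends $R_1$ to $R_\zeta$ and rotates $I_1,I_2,I_3$. Hence the $\mathfrak p$-parts of all four tensors at $\zeta$ are obtained from those at $1$ by a single orthogonal change of basis of $\mathbb R^4$.

It follows that everything in (14), including the terms suppressed by $\equiv$, is independent of $\zeta$, except possibly the cross term
$$6\sum_{a,b,c}S^{\mathfrak p}_{abc}S^W_{abc}.\tag{15}$$

**Step 3: evaluation.** The tensor $S^W_{abc}=\langle\gamma_a\gamma_bw,\gamma_cw\rangle$ is alternating. The operator $\gamma_0\gamma_1\gamma_2$ is a symmetric involution. It commutes with $\gamma_0,\gamma_1,\gamma_2$ and anticommutes with $\gamma_3$, so it has both eigenvalues $\pm1$. Choose a unit vector $w$ that it fixes. Then $S^W_{012}=-1$, and every component of $S^W$ involving the index 3 vanishes.

The tensor $S^{\mathfrak p}$ is antisymmetric in its last two indices. So (15) equals $-12\,(S^{\mathfrak p}_{012}+S^{\mathfrak p}_{120}+S^{\mathfrak p}_{201})$. Since $R_\zeta$ commutes with $I_1$ and $I_2$, and $I_1I_2=-I_2I_1=I_3$, we have
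$$-S^{\mathfrak p}_{012}=S^{\mathfrak p}_{120}=S^{\mathfrak p}_{201}=\langle R_\zeta x,I_3x\rangle.$$

Take $x=(1,1)$. Then $R_\zeta x=(i+2i\zeta,\ i-2i\zeta)$ and $I_3x=(i,-i)$, so $\langle R_\zeta x,I_3x\rangle=4\operatorname{Re}\zeta$. For this $\tau$,
$$\operatorname{tr}(K^4\Box)=\text{constant}-48\operatorname{Re}\zeta.$$
This proves Lemma 3, and with it Theorem B. ∎

## 7. Remarks

1. The dimension in Theorem A must grow at least linearly in $k$. On an oriented $n$-manifold, $*d$ identifies the spectra on coexact forms of degrees $p$ and $n-1-p$. So if $n\le2k+2$, a family that is isospectral in degrees $0,\dots,k$ is isospectral in all degrees. I do not know whether $3k+5$ can be lowered to $2k+3$.

2. Gornet's conjecture holds for two-step nilmanifolds by [OP], and it fails for four-step nilmanifolds by Theorems B and C. The three-step case is not decided here.
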